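\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Oct}{Oct}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Stable regularity for hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malliaris and Shelah proved that half graphs are the only cause of irregular pairs in Szemer\'edi's regularity lemma. Terry and Wolf found an analogue for $3$-graphs, in which the obstruction is the functional order property. Abd Aldaim, Conant and Terry extended this property to all arities and developed it as a higher-arity form of stability, but the corresponding regularity lemma remained open beyond uniformity $3$.

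We prove it in every uniformity $r$. An $r$-graph without the functional order property has a regular partition in which all irregularity is confined to a small set determined by the partitions of the tuples of size at most $r-2$. Conversely, the functional order property rules out such partitions. We need only $\poly(1/\eps)$ classes of $(r-1)$-tuples in each cell, and we use regularity only in uniformity $r-1$. For $3$-graphs, this lowers the number of vertex parts from wowzer type to tower type.

The proof builds on the method of Gishboliner, Shapira and Wigderson for hypergraphs of bounded VC$_2$ dimension. We run their argument in two uniformities, first to obtain homogeneity and then to obtain a form of stability that survives refinement.
\end{abstract}

\section{Introduction}
\subsection{Background}
\subsubsection{Irregular pairs}
Szemer\'edi's regularity lemma \cite{Sz} splits a graph into boundedly many parts so that most pairs of parts are quasirandom. One cannot ask for all pairs. The standard example is the \emph{half graph}, whose two sides are copies of $[\ell]$, with $a$ joined to $b$ when $b\le a$. Malliaris and Shelah \cite{MS} showed that there is no other obstruction. If a graph has no bipartitely induced half graph of a given size, then it has a partition into $\poly(1/\eps)$ parts in which \emph{every} pair has density at most $\eps$ or at least $1-\eps$. Such graphs are called \emph{stable}, and the theorem is a basic link between model theory and extremal combinatorics. See \cite{CJ} for recent work on its bounds.

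\subsubsection{Irregular chains and the functional order property}
The regularity lemmas for $r$-uniform hypergraphs ($r$-graphs) of Gowers \cite{G07} and of Nagle, R\"odl, Schacht and Skokan \cite{NRS,RS} partition the $j$-tuples of vertices for every $j<r$. The classes that contain the proper subtuples of an $r$-tuple form its \emph{chain}. We call the part of the chain coming from subtuples of size at most $r-2$ its \emph{base}. For $r=3$, a base is a triple of vertex parts, and a chain over it is a choice of three bipartite graphs between these parts.

Terry and Wolf \cite{TW} began the study of where the irregular chains of a $3$-graph can lie. Their main theorem determines when these chains can be confined to a small fraction of the bases, a situation they call \emph{linear error}. The obstruction is the \emph{functional order property}. Abd Aldaim, Conant and Terry \cite{ACT} defined it in every arity, by means of the following hypergraph.

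\begin{definition}\label{def:fop}
For $r,\ell\ge2$, let $\F_\ell$ be the $r$-partite $r$-graph whose first part consists of all functions $f:[\ell]^{r-2}\to[\ell]$ and whose other parts are copies of $[\ell]$. A tuple $(f,w,z)$, with $w\in[\ell]^{r-2}$ and $z\in[\ell]$, is an edge if and only if $z\le f(w)$.

An $r$-graph is \emph{$\F_\ell$-free} if it has no $r$ disjoint vertex sets whose transversal edges and non-edges form a copy of $\F_\ell$. A class of $r$-graphs has the \emph{functional order property} (FOP$_{r-1}$) if there is no $\ell$ for which all its members are $\F_\ell$-free.
\end{definition}

For $r=2$, the hypergraph $\F_\ell$ is the half graph. For larger $r$, being $\F_\ell$-free is a mild restriction. For example, the $r$-cliques of an arbitrary $(r-1)$-graph form an $\F_2$-free $r$-graph. The results of \cite{ACT} show that the absence of FOP$_{r-1}$ behaves in model theory like an $r$-ary version of stability. However, to our knowledge the regularity lemma which motivated the definition has been known only for $r\le3$.

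\begin{question}\label{qu:main}
Let $r\ge4$. Is the functional order property the only obstruction to confining the irregular chains of an $r$-graph to a small fraction of the bases?
\end{question}

Several regularity lemmas for tame $r$-graphs are known. Those of Ackerman--Freer--Patel \cite{AFP} and Chernikov--Starchenko \cite{CS} assume a much stronger form of stability, under which a vertex partition suffices. Chernikov and Towsner \cite{CT} assume only bounded VC$_{r-1}$ dimension. They show that most chains have density close to $0$ or $1$, but do not locate the others. Tong \cite{Tong} obtains homogeneous partitions from hypotheses related to distality.

\subsection{Stable regularity in every uniformity}
We answer Question~\ref{qu:main} affirmatively.

\begin{theorem}[Informal; see Theorems~\ref{thm:main} and~\ref{thm:converse}]\label{thm:informal}
Every $\F_\ell$-free $r$-graph has a partition of bounded size with the following property. Outside an $\eps$-fraction of the bases, \emph{every} chain is quasirandom, and the hypergraph has density at most $\eps$ or at least $1-\eps$ on it. No hereditary class of $r$-partite $r$-graphs with the functional order property admits such partitions for all $\eps$.
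\end{theorem}

Let us comment on the bounds. First, each cell of $(r-1)$-tuples is split into only $\poly(1/\eps)$ classes, however much quasirandomness is requested. This is the counterpart of the polynomial bound of Malliaris and Shelah. For $r=3$, Terry \cite{T23} proved such a bound under bounded VC$_2$ dimension, without control over the exceptional chains.

Second, the remaining partitions come from one application of the regularity lemma for $(r-1)$-graphs. For $r=3$ the number of vertex parts is therefore of tower type. The proof in \cite{TW} starts from the $3$-graph regularity lemma, whose bounds are of wowzer type. A tower is necessary: the $3$-graphs that Terry \cite{T24} uses for her tower-type lower bound (see \cite[Section 5]{GSW}) are $\F_2$-free, because one of their three parts consists of twins.

Third, we use Gowers's form of regularity, in which the classes need not have equal sizes. Fractions of bases are always weighted by the number of tuples they contain.

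\subsection{Outline of the proof}
\subsubsection{Properties that survive refinement}
We start from an idea of Gishboliner, Shapira and Wigderson \cite{GSW}. To regularize a $3$-graph of bounded VC$_2$ dimension, they first find a cheap decomposition into cylinders. The forbidden pattern forces the quasirandom cylinders to be nearly full or nearly empty. Unlike quasirandomness, this property passes to every refinement. They can therefore take the Venn diagram of the cylinders and regularize the resulting graphs just once.

The conclusion of Theorem~\ref{thm:informal} does not pass to refinements, because refining can create a few bad chains over every base. We need another property that does. The one we use is that \emph{the color of almost every tuple lies in a list assigned to its cell}. Homogeneity is the case of lists of size one.

We apply the argument of \cite{GSW}, in this form, twice. In uniformity $r$ it shows that $\h$ is close to a function of labels on $(r-1)$-tuples. We then sample some vertices and color each $(r-1)$-tuple by its neighborhood in the sample. In uniformity $r-1$ the argument produces lists whose colors can be arranged in any pattern on a grid. A half graph inside a list would thus give a copy of $\F_\ell$, so every list is stable. For the cheap decomposition we use an energy increment over cylinders in the style of Frieze and Kannan \cite{FK}. It replaces the $3$-uniform cylinder lemma of \cite{GSW} and works in all uniformities.

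\subsubsection{Merging the classes}
Next we regularize the labels once. This keeps the lists and makes the $r$ labels of a tuple nearly independent given its base. In each cell we then merge the classes into a few large ones, on which the hypergraph hardly depends on the label. Merging classes by means of a stable auxiliary graph is an idea of Terry and Wolf \cite{TW}, and we find the large classes by the tree argument of \cite{MS}. The Efron--Stein inequality then gives homogeneity. Every merged chain is large compared with the errors made earlier, so over a typical base no chain is exceptional.

\paragraph{Organization}
Section~\ref{sec:defs} contains the definitions and formal statements. We construct the lists in Section~\ref{sec:lists}, prove the regularity lemma in Section~\ref{sec:proof}, and prove the converse in Section~\ref{sec:converse}. Section~\ref{sec:conclusion} has some open problems. One technical estimate is proved in the appendix.

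\section{Formal definitions and statements}\label{sec:defs}
\subsection{Chain partitions}
Let $t\ge r\ge3$, and let $\h$ be an $r$-graph whose vertex set is divided into nonempty sets $X_1,\dots,X_t$. For $T\subseteq[t]$ put $X_T=\prod_{i\in T}X_i$, and write $x_T$ for the projection of a tuple $x$ to $X_T$. Random tuples are uniform. The letters $S$ and $I$ denote subsets of $[t]$ of sizes $r-1$ and $r$, respectively, and all index sets are nonempty.

\begin{definition}
A \emph{chain partition} $\Q$ consists of a map $q_T$ on $X_T$ for every $T\subseteq[t]$ with $|T|\le r-1$. Its \emph{order} is the largest number of values taken by one of these maps. It is \emph{refined} by $\Q'$ if each $q'_T$ determines $q_T$.

A \emph{$T$-cell} is a nonempty level set in $X_T$ of $y\mapsto(q_U(y_U))_{U\subsetneq T}$. A \emph{$T$-class} is a nonempty level set of $y\mapsto(q_U(y_U))_{U\subseteq T}$, and its \emph{density} is the fraction of its cell that it occupies. Classes with $|T|=r-1$ are \emph{top classes}.

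The \emph{base} of $x\in X_I$ is the family of classes containing $x_T$, for $T\subset I$ with $|T|\le r-2$. A base determines an $S$-cell for each $S\subset I$. A \emph{chain} over the base is obtained by adding one top class from each of these $r$ cells. The \emph{cliques} of a chain $(P_T)_{T\subsetneq I}$ are the tuples $x\in X_I$ with $x_T\in P_T$ for all $T$. Each $x\in X_I$ is a clique of exactly one chain, called the chain of $x$.
\end{definition}

For $f:X_T\to\mathbb R$, let
\[
\Oct(f)=\E_{y^0,y^1\in X_T}\prod_{\omega\in\{0,1\}^T}f\big((y_i^{\omega_i})_{i\in T}\big).
\]
Suppose that $|T|\ge2$ and that the $T$-cell $\lambda$ is defined by classes of densities $\delta_U$, for $U\subsetneq T$. We put
\[
\|f\|_\lambda=\bigg(\Oct(f)\Big/\prod_{U\subsetneq T}\delta_U^{2^{|U|}}\bigg)^{1/2^{|T|}}.
\]
This is a multiple of the box norm, so it satisfies the triangle inequality. For $P\subseteq\lambda$, let $f_P=\one_P-\frac{|P|}{|\lambda|}\one_\lambda$. By a \emph{monomial} we mean a function $\psi(x)=cx^C$ on $(0,1]$, with $0<c\le1\le C$.

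\begin{definition}
Consider a chain whose classes $P_T$ have cells $\lambda_T$ and densities $\delta_T$. It is \emph{$\psi$-quasirandom} if
\[
\|f_{P_T}\|_{\lambda_T}^{2^{|T|}}\le\psi\bigg(\prod_{U\subsetneq I,\ |U|\ge|T|}\delta_U\bigg)\qquad\text{for all }T\subsetneq I\text{ with }|T|\ge2.
\]
It is \emph{$\eps$-homogeneous} if at most an $\eps$-fraction of its cliques are edges of $\h$, or at most an $\eps$-fraction are non-edges. A base is \emph{$(\eps,\psi)$-perfect} if every chain over it is $\psi$-quasirandom and $\eps$-homogeneous.
\end{definition}

A \emph{complex} $J$ has a vertex set with parts indexed by $I$, and a family of nonempty \emph{faces} that is closed under taking nonempty subsets. Each face $e$ has at most $r-1$ vertices, lying in distinct parts, and $T(e)\subset I$ is the set of parts that it meets. A map sending part $i$ into $X_i$, for every $i$, is a \emph{homomorphism} to the chain $(P_T)$ if it sends each face $e$ into $P_{T(e)}$.

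We use Gowers's regularity and counting lemmas for $(r-1)$-graphs in the following form.\footnote{In \cite{G07}, the quasirandomness required at level $j$ is defined recursively from an error parameter, a complex, and the densities at levels at least $j$. It lies between two monomials in the product of these densities. A small error parameter and a large complex bring it below any given monomial.}

\begin{theorem}[{Gowers \cite[Theorem 7.3 and Corollary 5.3]{G07}}]\label{thm:gowers}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For all $r,t,K_0$, all $\eta>0$ and every monomial $\psi$, there is $K$ with the following property. Every chain partition of order at most $K_0$ has a refinement of order at most $K$ such that, for each $I$, the chain of a random $x\in X_I$ is $\psi$-quasirandom with probability at least $1-\eta$.
\item There is $C_0=C_0(r)$ with the following property. Let $0<\eta\le\frac12$ and $\psi(x)\le(\eta x)^{C_0}$. If a chain is $\psi$-quasirandom and $J$ is a complex with at most three vertices in each part, then a random map is a homomorphism with probability $(1\pm\eta)\prod_{e\in J}\delta_{T(e)}$.
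\end{enumerate}
\end{theorem}

For $r=3$, part (a) is Szemer\'edi's lemma for several graphs \cite[Theorem 7.8]{G06}. In that case, for $\psi(x)=cx^C$, one can take $K=\twr((tK_0/(c\eta))^{O(C)})$, where $\twr(h)$ is a tower of twos of height $h$.

\subsection{Formal statements of the main results}
\begin{theorem}\label{thm:main}
Let $t\ge r\ge3$, $\ell\ge2$ and $0<\eps<1$, and let $\psi$ be a monomial. There is $K$ such that every $\F_\ell$-free $r$-graph on $X_1\cup\dots\cup X_t$ has a chain partition of order at most $K$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $I$, the base of a random $x\in X_I$ is $(\eps,\psi)$-perfect with probability at least $1-\eps$.
\item Every top class has density at least $\sigma=\big(\frac{\eps}{10r}\big)^{2^{\ell+3}+1}$. In particular, each cell contains at most $1/\sigma$ top classes.
\end{enumerate}
If $r=3$ and $\psi(x)=cx^C$, then $K$ is at most a tower whose height is triply exponential in $\poly(t/(c\eps))$, where the polynomial depends only on $\ell$ and $C$.
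\end{theorem}

For an $r$-partite $r$-graph one takes $t=r$. For a general large $r$-graph, one takes any equipartition into $t\ge r^2/\eps$ sets, so that all but an $\eps$-fraction of the $r$-sets meet $r$ different parts.

A \emph{cylinder} in a product $Y_1\times\dots\times Y_s$ is a set $U_1\cap\dots\cap U_s$, where membership in $U_j$ does not depend on the $j$th coordinate. Call a chain \emph{split} if there are two cylinders in $X_I$, each containing at least $\frac1{200}$ of its cliques, one consisting of edges of $\h$ and the other of non-edges. On a split chain, $\h$ is neither homogeneous nor quasirandomly distributed.

\begin{theorem}\label{thm:converse}
For every $r\ge3$ there is a monomial $\psi$ with the following property. For every $K$, some $\F_\ell$ has an induced subhypergraph such that, in every chain partition of its $r$ parts of order at most $K$, more than $\frac1{100}$ of the tuples have a base over which some chain is split or is not $\psi$-quasirandom.
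\end{theorem}

A copy of $\F_\ell$ in an $r$-partite $r$-graph respects the parts up to a permutation. Thus a hereditary class of $r$-partite $r$-graphs satisfies Theorem~\ref{thm:main}(a), for all $\eps$ and $\psi$ and with bounded order, if and only if it does not have the functional order property.

\section{Lists that survive refinement}\label{sec:lists}
\subsection{A list lemma}
Let $\chi:Y=Y_1\times\dots\times Y_s\to\Gamma$ be a coloring. An \emph{$N$-pattern} is a map $g:[N]^s\to\Gamma$. It \emph{occurs} if there are maps $\varphi_j:[N]\to Y_j$ with $\chi(\varphi(w))=g(w)$ for all $w\in[N]^s$, where $\varphi(w)=(\varphi_1(w_1),\dots,\varphi_s(w_s))$.

\begin{lemma}\label{lem:list}
For all $s,N\ge2$ there is $C$ such that the following holds for every coloring $\chi:Y\to\Gamma$ with $L=|\Gamma|\ge2$, and every $0<\eta\le\frac12$. There are maps $\rho_1,\dots,\rho_s$ on $Y$, where $\rho_j$ does not depend on the $j$th coordinate and takes at most $2^{(L/\eta)^C}$ values, and lists $A(y)\subseteq\Gamma$ depending only on $\rho(y)=(\rho_1(y),\dots,\rho_s(y))$, such that
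\begin{enumerate}[label=(\alph*)]
\item $\Pr(\chi(y)\notin A(y))\le\eta$, and
\item every $N$-pattern whose values all lie in one list occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=N^s$ and $\xi=n^{-1}(\eta^2/(4L^{n+1}))^n$. Given $\rho$, let $p_a(y)$ be the density of color $a$ in the level set of $\rho$ containing $y$. Start with constant maps $\rho_j$. Suppose that
\begin{equation}\label{eq:witness}
\big|\E(\one_{\chi=a}-p_a)\one_U\big|>\xi
\end{equation}
for some color $a$ and some cylinder $U=U_1\cap\dots\cap U_s$. Then append $\one_{U_j}$ to $\rho_j$ for each $j$. The set $U$ is a union of new level sets, so by Cauchy--Schwarz and Pythagoras, $\sum_a\E p_a^2$ grows by at least $\xi^2$. This sum is at most $1$. Hence after at most $\xi^{-2}$ steps, \eqref{eq:witness} fails for all $a$ and $U$. Each $\rho_j$ records the Venn diagram of the sets $U_j$ that were used, and so takes at most $2^{\xi^{-2}}$ values.

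For any pattern $g$ and uniformly random maps $\varphi_j$, we claim that
\begin{equation}\label{eq:count}
\E\prod_w\one_{\chi(\varphi(w))=g(w)}\ge\E\prod_wp_{g(w)}(\varphi(w))-n\xi.
\end{equation}
Exchange the factors one at a time. When exchanging the factor of $w$, fix all variables except the $s$ coordinates of $\varphi(w)$. Every other factor takes values in $[0,1]$ and is independent of one of these coordinates. Their product is therefore an average of indicators of cylinders, and the exchange changes the expectation by at most $\xi$. This proves \eqref{eq:count}.

Let $B(y)=\{a:p_a(y)\ge\eta/(2L)\}$, so that $\Pr(\chi(y)\notin B(y))\le\eta/2$. For a pattern $g$ that does not occur, let $Y_g$ be the set of $y$ for which $B(y)$ contains all values of $g$. By Jensen's inequality, applied in each coordinate in turn, all $n$ points $\varphi(w)$ lie in $Y_g$ with probability at least $\Pr(Y_g)^n$. The left side of \eqref{eq:count} is zero, so
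\[
\Big(\frac{\eta}{2L}\Pr(Y_g)\Big)^n\le n\xi,\qquad\text{that is,}\qquad\Pr(Y_g)\le\frac{\eta}{2L^n}.
\]
There are at most $L^n$ patterns, so the union of the sets $Y_g$ has measure at most $\eta/2$. Put $A(y)=\varnothing$ on this union and $A(y)=B(y)$ elsewhere.
\end{proof}

\subsection{Homogeneous and stable lists}
A family $A$ of $0/1$ vectors is \emph{$\ell$-stable} if there are no $\tau^1,\dots,\tau^\ell\in A$ and coordinates $\nu_1,\dots,\nu_\ell$ such that $\tau^a(\nu_b)=1$ exactly when $b\le a$.

Suppose we are given a labeling $\alpha_S$ of $X_S$ for every $S$, and for every $I$ a $0/1$-valued function $\Phi_I$ of $r$ labels, one for each $S\subset I$. A tuple $x\in X_I$ is \emph{wrong} if $\one_\h(x)\ne\Phi_I((\alpha_S(x_S))_{S\subset I})$. Let $I=S\cup\{i\}$ and $x=(y,z)$, with $y\in X_S$ and $z\in X_i$. The \emph{context} $c(y,z)$ is the sequence of the $r-1$ labels of $x$ other than $\alpha_S(y)$. We write the value of $\Phi_I$ at $x$ as $\Phi_I(\alpha_S(y),c(y,z))$.

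\begin{proposition}\label{prop:lists}
Let $\h$ be $\F_\ell$-free and let $0<\eta\le\frac12$. There are a chain partition $\Q^0$, whose maps on the sets $X_S$ we denote by $\alpha_S$, functions $\Phi_I$, and an integer $m$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $I$, a random $x\in X_I$ is wrong with probability at most $\eta$.
\end{enumerate}
Moreover, for each $S$ there are vertices $z_{i,b}\in X_i$, for $i\notin S$ and $b\in[m]$, such that the following hold.
\begin{enumerate}[label=(\roman*),start=2]
\item Fix $i\notin S$ and let $b\in[m]$ be uniform. For random $y\in X_S$, the tuple $(y,z_{i,b})$ is wrong with probability at most $2\eta$. On average over $y$, the law of $c(y,z_{i,b})$ is within $\ell_1$-distance $2\eta$ of the law of $c(y,z)$ for uniform $z\in X_i$.
\item Let $\tau(y)=(\one_\h(y,z_{i,b}))_{i,b}$. The $S$-cell of $y$ determines all the contexts $c(y,z_{i,b})$. It also determines an $\ell$-stable family $A(y)$, and $\Pr(\tau(y)\notin A(y))\le\eta$.
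\end{enumerate}
The order of $\Q^0$ is at most triply exponential in $(t/\eta)^{C}$, where $C=C(r,\ell)$.
\end{proposition}

Note that all three statements stay true, for the same $\alpha_S$, $\Phi_I$ and $z_{i,b}$, if the cells are taken in an arbitrary refinement of $\Q^0$.

\begin{proof}
Let $N=\ell^{\ell^{r-2}}$, and fix surjections from $[N]$ onto the parts of $\F_\ell$. Distinct vertices in one part of $\F_\ell$ have different links. Hence a map from $\F_\ell$ that preserves transversal edges and non-edges is injective on each part.

For each $I$, apply Lemma~\ref{lem:list} to $\one_\h$ on $X_I$. The $N$-pattern obtained from $\F_\ell$ through the surjections does not occur, so no list equals $\{0,1\}$. Thus $\one_\h$ agrees with a function of $\rho$ on all but an $\eta$-fraction of $X_I$. Each $\rho_j$ is a map on $X_S$ for some $S\subset I$. Let $\alpha_S$ record all the maps on $X_S$ that arise in this way. This gives (i), with each $\alpha_S$ taking at most $M=2^{t(2/\eta)^{O(1)}}$ values.

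Now fix $S$. Put $m=\lceil M^{r-1}/\eta^2\rceil$, and for each $i\notin S$ choose $z_{i,1},\dots,z_{i,m}\in X_i$ independently at random. The expected fraction of wrong tuples $(y,z_{i,b})$ is at most $\eta$. If $q$ is the law of $c(y,z)$ for a fixed $y$, then the expected $\ell_1$-distance in (ii) is at most
\[
\sum_c\sqrt{q(c)/m}\le\sqrt{M^{r-1}/m}\le\eta.
\]
For some choice of the vertices, the two quantities in (ii) therefore sum to at most $2\eta$. Fix such a choice for each $i$.

Apply Lemma~\ref{lem:list} again, now to the coloring $\tau$ of $X_S$, which has at most $2^{tm}$ colors. We claim that every list is $\ell$-stable. Suppose that $\tau^1,\dots,\tau^\ell$ lie in one list and that $\tau^a(\nu_b)=1$ exactly when $b\le a$. The pattern $(f,w)\mapsto\tau^{f(w)}$ occurs. This places the first $r-1$ parts of $\F_\ell$ in the sets $X_j$, $j\in S$, so that the image of $(f,w)$ forms an edge with $z_{\nu_b}$ exactly when $b\le f(w)$. The vertices $z_{\nu_b}$ lie outside these sets, so we have a copy of $\F_\ell$, a contradiction.

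Each map $\rho_j$ from this second application depends on only $r-2$ coordinates of $y$. So does each entry of each context $c(y,z_{i,b})$. For $|T|=r-2$, let $q_T$ record all these maps on $X_T$, over all $S\supset T$. For smaller $T$, let $q_T$ be constant. This gives (iii). Finally, $M$ and $m$ are singly exponential, the number of colors is doubly exponential, and the order is triply exponential.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We need two more lemmas. A \emph{tree of depth $d$} in a family $A$ of $0/1$ vectors consists of vectors $\tau^v\in A$ for $v\in\{0,1\}^d$ and coordinates $\nu_u$ for all binary strings $u$ of length less than $d$. It is required that $\tau^v(\nu_u)$ is the bit of $v$ that follows $u$, whenever $u$ is a proper prefix of $v$.

\begin{lemma}[{Hodges \cite[Lemma 6.7.9]{Hod}}]\label{lem:hodges}
An $\ell$-stable family contains no tree of depth $2^{\ell+2}$.
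\end{lemma}

The second lemma says that small subsets of a cell hardly affect quasirandomness. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:small}
Let $0<\eta\le\frac12$ and $\psi(x)\le(\eta x)^{C_0}$, and let $\lambda$ be the $S$-cell of a $\psi$-quasirandom chain. If $B\subseteq\lambda$ and $|B|\le\sqrt\eta\,|\lambda|$, then $\|f_B\|_\lambda\le4\eta^{1/2^{r+1}}$.
\end{lemma}

Put $d=2^{\ell+2}$ and $\gamma=\eps/(10r)$, so that $\sigma=\gamma^{2d+1}$. Choose $\eta$, polynomially small in $\eps$ and in the coefficient of $\psi$, so that
\begin{equation}\label{eq:eta}
\frac{12rd\eta}{\gamma\sigma^{r+1}}\le\frac\eps2,\qquad
\eta+r\sqrt\eta\le\frac\eps2,\qquad
5^{2^{r-1}}\eta^{1/4}\le\psi(\sigma^r).
\end{equation}
Let $\psi'(x)=(\eta x)^{C_0+2^{r-1}}\psi(\sigma^rx)$.

Take $\Q^0$ from Proposition~\ref{prop:lists}, and let $\Q^1$ be the refinement given by Theorem~\ref{thm:gowers}(a) for $\eta$ and $\psi'$. We will obtain the final partition $\Q$ by merging top classes of $\Q^1$ within each cell. Thus $\Q$ has the same cells and bases as $\Q^1$, and its order is no larger. This already gives the bounds on $K$.

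\subsection{Merging the top classes}
Fix $S$ and an $S$-cell $\lambda$, and let $\mu$ be the uniform probability measure on $\lambda$. By Proposition~\ref{prop:lists}(iii), the cell determines an $\ell$-stable family $A$, as well as a context $c_\nu$ for each coordinate $\nu=(i,b)$. For $y\in\lambda$ put
\[
\phi_\nu(y)=\Phi_{S\cup\{i\}}(\alpha_S(y),c_\nu).
\]
This function is constant on each top class of $\Q^1$ in $\lambda$. Say that $y$ is \emph{faulty at $\nu$} if $\tau(y)\notin A$ or $(y,z_\nu)$ is wrong. The coordinate $\nu$ is \emph{clean} if the set of $y$ that are faulty at $\nu$ has measure less than $\sigma/d$. A union $P\subseteq\lambda$ of top classes is \emph{good} if, for every clean $\nu$, the function $\phi_\nu$ is constant on at least a $(1-\gamma)$-fraction of $P$.

\begin{lemma}\label{lem:good}
Every union $R\subseteq\lambda$ of top classes with $\mu(R)\ge\gamma^{d+1}$ contains a good set of measure at least $\gamma^d\mu(R)$.
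\end{lemma}

\begin{proof}
Suppose not. Starting from $R$, we define unions of top classes $R_u$ with $\mu(R_u)\ge\gamma^{|u|}\mu(R)$, for all binary strings $u$ of length at most $d$. If $|u|<d$, then $R_u$ is not good. So there is a clean $\nu_u$ such that $\phi_{\nu_u}$ takes each value on more than a $\gamma$-fraction of $R_u$. Let $R_{u0}$ and $R_{u1}$ be the subsets of $R_u$ on which it equals $0$ and $1$.

For $v\in\{0,1\}^d$ we have $\mu(R_v)\ge\sigma$. Hence some $y_v\in R_v$ is not faulty at any of the $d$ coordinates $\nu_u$ with $u$ a proper prefix of $v$. The vector $\tau(y_v)$ lies in $A$ and takes the value $\phi_{\nu_u}(y_v)$ at each of these coordinates. These vectors form a tree of depth $d$ in $A$, contradicting Lemma~\ref{lem:hodges}.
\end{proof}

Use Lemma~\ref{lem:good} to remove good sets from $\lambda$ until the remainder has measure less than $\gamma^{d+1}$. Each removed set has measure at least $\sigma$, and the first has measure at least $\gamma^d$. Add the remainder to the first set. The resulting sets are the top classes of $\Q$ in $\lambda$, so Theorem~\ref{thm:main}(b) holds.

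Let $I=S\cup\{i\}$. Call a context $c$ \emph{tame} for $\lambda$ and $i$ if $c=c_{(i,b)}$ for some clean $(i,b)$. Adding the remainder changed the first set by at most a $\gamma$-fraction. Thus, for every top class $P\subseteq\lambda$ of $\Q$ and every tame $c$,
\begin{equation}\label{eq:tame}
y\mapsto\Phi_I(\alpha_S(y),c)\text{ is constant on at least a $(1-2\gamma)$-fraction of }P.
\end{equation}

Most contexts are tame. Indeed, by Proposition~\ref{prop:lists}, a random $y\in X_S$ is faulty at $(i,b)$ for a random $b$ with probability at most $3\eta$. By Markov's inequality, $(i,b)$ fails to be clean for the cell of $y$ with probability at most $3d\eta/\sigma$. The second part of Proposition~\ref{prop:lists}(ii) now gives, for random $(y,z)\in X_I$,
\begin{equation}\label{eq:untame}
\Pr\big(c(y,z)\text{ is not tame for the cell of }y\big)\le2\eta+\frac{3d\eta}\sigma\le\frac{5d\eta}\sigma.
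\end{equation}

\subsection{Every chain over a typical base is homogeneous}
Fix $I$. For random $x\in X_I$, let $\Lambda$ be its base and let $\beta=(\beta_S)_{S\subset I}$ be its top classes in $\Q^1$. Define $\tilde\beta$ as follows. Given $\Lambda$, choose a top class $\tilde\beta_S$ of $\Q^1$ in each of its $r$ cells, independently and with probability equal to its density.

If $(\Lambda_0,\beta_0)$ is a $\psi'$-quasirandom chain, then Theorem~\ref{thm:gowers}(b) gives
\[
\Pr(\Lambda=\Lambda_0,\beta=\beta_0)\le(1+\eta)\prod_{T\subsetneq I}\delta_T,\qquad
\Pr(\Lambda=\Lambda_0)\ge(1-\eta)\prod_{T\subset I,\ |T|\le r-2}\delta_T.
\]
Hence $\Pr(\Lambda=\Lambda_0,\tilde\beta=\beta_0)\ge(1-2\eta)\Pr(\Lambda=\Lambda_0,\beta=\beta_0)$. Such chains carry probability at least $1-\eta$, so the total variation distance between $(\Lambda,\beta)$ and $(\Lambda,\tilde\beta)$ is at most $3\eta$.

A chain of $\Q^1$ determines $r$ labels, and hence a value of $\Phi_I$ and a context for each $S\subset I$. For a base $\Lambda$, let $e(\Lambda)$ be the sum of the following three quantities, all conditioned on $\Lambda$:
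\begin{itemize}
\item the probability that $x$ is wrong;
\item the total variation distance between $\beta$ and $\tilde\beta$;
\item the probability that one of the $r$ contexts of $\tilde\beta$ is not tame for the corresponding cell.
\end{itemize}
By Proposition~\ref{prop:lists}(i), the previous paragraph and \eqref{eq:untame},
\[
\E\,e(\Lambda)\le\eta+3\eta+\Big(\frac{5rd\eta}\sigma+3\eta\Big)\le\frac{12rd\eta}\sigma.
\]
By \eqref{eq:eta}, we have $e(\Lambda)\le\gamma\sigma^r$ with probability at least $1-\eps/2$.

Fix such a base, and fix \emph{any} chain of $\Q$ over it, with top classes $P_S$. All probabilities below are conditioned on this base. The event that $\tilde\beta_S\subseteq P_S$ for all $S$ has some probability $\pi\ge\sigma^r$, so $e(\Lambda)\le\gamma\pi$. Conditioned on this event, the $\tilde\beta_S$ are still independent, and all contexts are tame with probability at least $1-\gamma$. By \eqref{eq:tame} and the Efron--Stein inequality \cite{ES}, under this conditioning,
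\[
\Var\Phi_I(\tilde\beta)\le\sum_{S\subset I}\E\,\Var\big(\Phi_I(\tilde\beta)\mid(\tilde\beta_{S'})_{S'\ne S}\big)\le r(2\gamma+\gamma).
\]
So $\Phi_I(\tilde\beta)$ differs from some fixed $v\in\{0,1\}$ with conditional probability at most $6r\gamma$.

We now return from $\tilde\beta$ to $x$. The probability that $x$ is a clique of our chain is at least $\pi-e(\Lambda)\ge(1-\gamma)\pi$. The probability that it is a clique with $\one_\h(x)\ne v$ is at most $6r\gamma\pi+e(\Lambda)\le(6r+1)\gamma\pi$. The ratio is at most $10r\gamma=\eps$, so the chain is $\eps$-homogeneous.

\subsection{Every chain over a typical base is quasirandom}
Call an $S$-class of $\Q^1$ \emph{bad} if it belongs to no $\psi'$-quasirandom chain on $I$. The bad classes cover at most an $\eta$-fraction of $X_S$. By Markov's inequality and \eqref{eq:eta}, with probability at least $1-\eta-r\sqrt\eta\ge1-\eps/2$, the base $\Lambda$ has two properties: some chain of $\Q^1$ over it is $\psi'$-quasirandom, and bad classes cover at most a $\sqrt\eta$-fraction of each of its $r$ cells. Fix such a base and any chain of $\Q$ over it. The product of the top densities of this chain is at least $\sigma^r$.

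First let $2\le|T|\le r-2$, and let $D$ be the product of the $\delta_U$ with $|T|\le|U|\le r-2$. The class $P_T$ belongs to a $\psi'$-quasirandom chain with the same base. Therefore
\[
\|f_{P_T}\|_{\lambda_T}^{2^{|T|}}\le\psi'(D)\le\psi(\sigma^rD),
\]
which implies the required inequality.

Now let $P\subseteq\lambda$ be a top class of the chain, and let $B$ be the union of the bad classes in $P$. Each other class $P'\subseteq P$ of $\Q^1$, of density $\delta$ say, satisfies $\|f_{P'}\|_\lambda\le\psi'(\delta)^{1/2^{r-1}}\le\eta\delta$. Since $f_P=f_B+\sum f_{P'}$, Lemma~\ref{lem:small} gives
\[
\|f_P\|_\lambda\le4\eta^{1/2^{r+1}}+\eta\le5\eta^{1/2^{r+1}}.
\]
By \eqref{eq:eta}, $\|f_P\|_\lambda^{2^{r-1}}\le\psi(\sigma^r)$. Thus the chain is $\psi$-quasirandom.

Together with the previous subsection, this shows that $\Lambda$ is $(\eps,\psi)$-perfect with probability at least $1-\eps$. This proves Theorem~\ref{thm:main}.\qed

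\section{Proof of the converse}\label{sec:converse}
For $r=3$, the necessity of excluding the functional order property is due to Terry and Wolf \cite{TW}. In general we use a half graph between the last vertex and a random label on the other $r-1$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\eta$ be a small absolute constant and let $\psi(x)=(\eta x)^{C_0}$. Put $L=100K$ and $S=[r-1]$. Let $X_r=[L]$, and let $X_i=[n]$ for $i\in S$, where $n$ is large. Choose $u:X_S\to[L]$ uniformly at random, and let $(y,z)$ be an edge when $z\le u(y)$.

There are at most $2^{(r-1)n^{r-2}}$ cylinders in $X_S$. By the Chernoff bound and a union bound, we may fix $u$ so that on every cylinder of measure at least $K^{-2^r}/10$, the law of $u$ is within total variation distance $\frac1{20}$ of uniform. We may also assume that the functions $u(y_1,\cdot)$ are distinct. Then our hypergraph is an induced subhypergraph of $\F_n$.

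Consider a chain partition of order at most $K$. Call a base \emph{sound} if all chains over it are $\psi$-quasirandom and none is split. Suppose that at least $\frac{99}{100}$ of the tuples have a sound base. The $S$-cells are cylinders, and there are at most $K^{2^r}$ of them. By Markov's inequality, there is an $S$-cell $\lambda$ of measure at least $K^{-2^r}/10$ such that the classes $Z\subseteq X_r$ which appear with $\lambda$ in a sound base cover at least $0.9L$ vertices.

Call $w\in[L]$ \emph{central} for a top class $P\subseteq\lambda$ if each of the inequalities $u\le w$ and $u\ge w$ holds on at least a tenth of $P$. The value $u(y)$ is central for $P$ for at least $0.8|P|$ tuples $y\in P$. So at least $0.75L$ values are central for some top class in $\lambda$. Similarly, call $w\in Z$ central for $Z$ if each of $z\le w$ and $z>w$ holds on at least a tenth of $Z$. At least $0.8|Z|-1$ elements of $Z$ are central for it, so the classes $Z$ above have at least $0.72L-K=0.71L$ central values in total. Hence some $w$ is central both for a top class $P\subseteq\lambda$ and for such a class $Z$.

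Choose a sound base containing $\lambda$ and $Z$, and a chain over it containing $P$. Its cliques form a bipartite graph $G$ between $P$ and $Z$. Let $p$ be the product of the $\delta_T$ with $r\in T$ and $|T|\ge2$. We apply Theorem~\ref{thm:gowers}(b) to count the elements of $P$, the cliques, and the quadruples $(y,y',z,z')$ in which all four pairs are cliques. It shows that $G$ has density $(1\pm3\eta)p$ and $4$-cycle homomorphism density at most $(1+4\eta)p^4$.

The latter density is the sum of the fourth powers of the singular values of the normalized adjacency operator of $G$. So the largest singular value is $(1+O(\eta))p$ and the others are $O(\eta^{1/4})p$. Comparing with the density of $G$, the leading singular vectors are within $O(\eta^{1/8})$ of constant. Thus the operator is within $O(\eta^{1/8})p$, in operator norm, of the constant kernel $p$. For small $\eta$, each of the sets
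\[
\{y\in P:u(y)\ge w\}\times\{z\in Z:z\le w\},\qquad\{y\in P:u(y)\le w\}\times\{z\in Z:z>w\}
\]
therefore contains at least $\frac1{200}$ of the cliques. Both are cylinders. The first consists of edges and the second of non-edges, so the chain is split, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}
For $r=3$, our bound on the number of vertex parts is a tower of triply exponential height, while the lower bound from \cite{T24} is a tower of polynomial height. We have not determined the correct height.

\begin{question}
For $r=3$ and fixed $t$, $\ell$ and $\psi$, does Theorem~\ref{thm:main} hold with $K=\twr(\poly(1/\eps))$?
\end{question}

Theorem~\ref{thm:main} confines the irregular chains to a small set determined by the tuples of size at most $r-2$. One can ask when they can be confined further. For $3$-graphs this leads to the notion of binary error in \cite{TW}, which our results do not address. In higher uniformity there are also intermediate levels.

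\begin{question}
Let $1\le j<r-2$. For which hereditary classes of $r$-graphs can the irregular chains be confined to a small set determined by the partitions of the tuples of size at most $j$?
\end{question}

\appendix
\section{Proof of Lemma \ref{lem:small}}\label{app}
Let $b=|B|/|\lambda|\le\sqrt\eta$, and put
\[
\pi=\prod_{U\subsetneq S}\delta_U,\qquad\Delta=\prod_{U\subsetneq S}\delta_U^{2^{|U|}}.
\]
For $y^0\in X_S$, let $w(y^0)$ be the probability, over $y^1\in X_S$, that all $2^{r-1}$ tuples $(y_i^{\omega_i})_{i\in S}$ lie in $\lambda$.

Each of $\E\one_\lambda$, $\E w$ and $\E w^2$ is the homomorphism probability of a complex with at most three vertices in each part. For every $U\subsetneq S$, these complexes have $1$, $2^{|U|}$ and $2\cdot2^{|U|}-1$ faces $e$ with $T(e)=U$, respectively. Theorem~\ref{thm:gowers}(b) therefore gives
\[
\E\one_\lambda\le2\pi,\qquad\Oct(\one_\lambda)=\E w\le2\Delta,\qquad\E w^2\le2\Delta^2/\pi.
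\]
By Cauchy--Schwarz,
\[
\Oct(\one_B)\le\E\one_Bw\le\sqrt{\E\one_B\cdot\E w^2}\le2\sqrt b\,\Delta.
\]
Hence
\[
\|f_B\|_\lambda\le\|\one_B\|_\lambda+b\|\one_\lambda\|_\lambda\le(2\sqrt b)^{1/2^{r-1}}+2b\le4\eta^{1/2^{r+1}},
\]
as claimed.\qed

\end{document}
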